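\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defi}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\eE}{\mathcal{E}}
\newcommand{\fF}{\mathcal{F}}
\newcommand{\gG}{\mathcal{G}}
\newcommand{\kK}{\mathcal{K}}
\newcommand{\nN}{\mathcal{N}}
\newcommand{\oO}{\mathcal{O}}
\newcommand{\Fil}{\mathrm{F}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\n}{\mathrm{nc}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Spf}{Spf}
\DeclareMathOperator{\Def}{Def}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Cok}{Cok}
\DeclareMathOperator{\Imm}{Im}

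\title[Quasi NC structures via resolutions]{Quasi NC structures on moduli spaces of stable sheaves via resolutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Toda's theorem that a fine moduli space of stable sheaves on a projective scheme carries a quasi NC structure whose completed local rings are the non-commutative deformation algebras of the sheaves. The charts come from finitely presented algebras. We obtain them by writing the equation $\partial^2=0$ of a three-term resolution in non-commuting variables and cutting out a slice. The construction needs no quiver moduli, NC smooth thickenings or derived categories.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}
Fix a complex projective scheme $X$, possibly singular or non-reduced, with an ample line bundle $\oO_X(1)$. Fix also a Hilbert polynomial $\alpha$ which is \textit{primitive}, meaning that the integers $\alpha(m)$, $m\in\mathbb{Z}$, have no common factor. Stable sheaves with Hilbert polynomial $\alpha$ then have a projective moduli scheme $M_\alpha$, with a universal sheaf $E$ on $X\times M_\alpha$ (cf.~\cite[Sections~4.3 and~4.6]{HL}). Morphisms to $M_\alpha$ correspond to flat families of such sheaves, up to isomorphism and twisting by line bundles from the base.

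Toda~\cite{To} proved that $M_\alpha$ can be thickened, Zariski locally, in a way that records the deformations of sheaves over non-commutative algebras. Our aim is to give an elementary proof of this result.

\subsection{Formal non-commutative deformations}
Let $\nN^{\rm loc}$ be the category of finite dimensional local associative $\CC$-algebras. For a closed point $[F]\in M_\alpha$, consider the functor
\begin{align*}
\Def_F^{\n}\colon \nN^{\rm loc}\to \mathcal{S}et.
\end{align*}
Its value on $\Lambda$ is the set of isomorphism classes of pairs $(\fF,\psi)$, where $\fF$ is a $\Lambda$-flat coherent left $\Lambda\otimes\oO_X$-module and $\psi\colon\CC\otimes_\Lambda\fF\cong F$. A \textit{pro-representable hull} is a complete local algebra $R$ with a formally smooth map $\Hom(R,-)\to\Def_F^{\n}$ which is bijective on $\CC[t]/t^2$. A hull exists and is unique up to isomorphism (cf.~\cite{Sch}, \cite{La}, \cite{Er}), and we denote it by $R_F^{\n}$. In terms of the $A_\infty$-products $m_n\colon\Ext^1(F,F)^{\otimes n}\to\Ext^2(F,F)$, it is given by
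\begin{align}\label{eq:RF}
R_F^{\n}\cong\frac{\prod_{n\ge0}(\Ext^1(F,F)^\vee)^{\otimes n}}{\bigl(\Imm\sum_{n\ge2}m_n^\vee\bigr)},
\end{align}
where the denominator is a closed two-sided ideal (cf.~\cite{Se}, \cite{ELO}, \cite[Section~4]{Kaw1}). As in~\cite{To}, we take this formal theory as known. Our argument uses $R_F^{\n}$ only through its characterization as a hull.

\subsection{Quasi NC structures on moduli spaces}
An \textit{NC structure} on a scheme $U$ is an NC scheme $(U,\oO_U^{\n})$ in the sense of Kapranov~\cite{Kap} whose abelianization is $U$ (see Subsection~\ref{ss:NCsch}). We prove the following theorem, which is the main result of~\cite{To} and appears there as Theorem~1.2.

\begin{thm}\emph{(Theorem~\ref{thm:main})}\label{intro:main}
The scheme $M_\alpha$ is covered by affine open subsets $U_i$ carrying NC structures $U_i^{\n}=(U_i,\oO_{U_i}^{\n})$ with the following properties.
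\begin{enumerate}
\item On each $U_{ij}=U_i\cap U_j$ there is an isomorphism of NC schemes
\begin{align*}
\phi_{ij}\colon U_i^{\n}|_{U_{ij}}\stackrel{\cong}{\to}U_j^{\n}|_{U_{ij}},\qquad \phi_{ij}^{ab}=\id.
\end{align*}
\item For every closed point $[F]\in U_i$, we have $\widehat{\oO}^{\n}_{U_i,[F]}\cong R_F^{\n}$.
\end{enumerate}
\end{thm}

A collection of NC structures satisfying (1) is called a \textit{quasi NC structure}. The theorem does not assert a cocycle condition for the $\phi_{ij}$. We discuss neither that question nor the separate result of~\cite{To} on framed sheaves.

\subsection{Idea of the proof}
Near a given point of $M_\alpha$, resolve the universal sheaf by a complex
\begin{align*}
P_2\stackrel{\partial_2}{\longrightarrow}P_1\stackrel{\partial_1}{\longrightarrow}P_0,\qquad P_i=\oO_X(-n_i)^{\oplus r_i}.
\end{align*}
The condition $\partial_1\partial_2=0$ is a finite system of quadratic equations in the coefficients of $\partial_1$ and $\partial_2$. Read in non-commuting variables, these equations define an algebra $S$. By Serre vanishing, every flat deformation of the cokernel comes from a deformation of the complex, whether or not the base is commutative. Hence a localization $T$ of $S$ carries a versal family.

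The algebra $T$ is too large, since it also remembers the choice of resolution: $\Spec T^{ab}$ is smooth over $M_\alpha$ rather than open in it. Our resolution of the universal sheaf is a local section of this smooth morphism. We lift equations for the section to arbitrary elements $t_1,\dots,t_r\in T$, and take
\begin{align*}
B=T/(t_1,\dots,t_r)
\end{align*}
as a chart. The key point is that $B$ is still versal. A lifted homomorphism can be moved into the slice by adding a derivation along the fibres over $M_\alpha$, and the explicit formula (\ref{eq:Phi}) shows that this does not change the family. Both parts of Theorem~\ref{intro:main} follow formally from versality.

\subsection{Related works}
The proof in~\cite{To} embeds $M_\alpha$ into a moduli space of quiver representations, using \cite{BCHR} and~\cite{Ki}. That space is thickened by imposing the quiver relations inside Kapranov's NC smooth thickenings, and versality is checked by a Schlessinger-type criterion. The embedding is then extended to non-commutative bases. This last step uses a derived adjoint functor, built from semiorthogonal decompositions, and a comparison of $\Ext$ groups from~\cite{CK}. None of these ingredients is needed here. We know of no other proof of the general statement. The sequel~\cite{To2} builds on the same construction. The thickenings studied in \cite{Kap}, \cite{PT} and~\cite{DP} concern smooth moduli spaces, and those in \cite[Part~III]{ELO} and~\cite{Kaw2} concern Grassmannians.

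Several ideas below come from earlier work. The reduction of the theorem to the existence of versal affine charts, in Section~\ref{sec:NC}, is Toda's \cite[Section~2]{To}, following Schlessinger~\cite{Sch} and Kapranov~\cite[Section~1]{Kap}. We include proofs in the form we need. Reading relations in non-commuting variables and correcting lifts by derivations are also devices used in~\cite{To}. The description of flatness by lifting of relations is classical (cf.~\cite{Ar}), and complexes of sums of $\oO_X(-n)$ were used to construct commutative moduli spaces by Inaba~\cite{In}. Formula (\ref{eq:Phi}) is Grothendieck's passage from a connection to an infinitesimal descent isomorphism (cf.~\cite[Section~2]{BO}). Our contribution is the construction of the charts as slices in a non-commutative scheme of complexes.

\subsection{Plan of the paper}
In Section~\ref{sec:NC}, we define NC charts, prove their uniqueness and compute their completions. In Section~\ref{sec:cpx}, we construct the versal family over $T$. In Section~\ref{sec:main}, we cut out the slice and prove the theorem. Section~\ref{sec:ex} contains an example.

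\subsection{Notation and convention}
Algebras are associative and unital over $\CC$, and $\otimes$ means $\otimes_\CC$. For an algebra $B$, a \textit{$B$-sheaf} is a quasi-coherent sheaf on $X$ with an $\oO_X$-linear left action of $B$. It is \textit{flat} if its sections over affine open subsets are flat $B$-modules. For commutative $B$, we identify $B$-sheaves with quasi-coherent sheaves on $X\times\Spec B$. Given a $B$-sheaf $\eE$ and a homomorphism $g\colon B\to\Lambda$, we write
\begin{align*}
\eE_g=\Lambda\otimes_{B}\eE,\qquad \eE^{ab}=B^{ab}\otimes_B\eE,
\end{align*}
where $B^{ab}$ is the abelianization. For $f\in B$, the algebra $B_f$ is obtained by freely adjoining a two-sided inverse of $f$. The restriction of $E$ to $X\times U$ is denoted by $E|_U$.

\section{NC structures and NC charts}\label{sec:NC}
In this section, we recall Kapranov's definitions and derive the formal consequences of versality.

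\subsection{NC nilpotent algebras}
For an algebra $\Lambda$, let $\Fil^d\Lambda$ be the ideal spanned by those products of elements of $\Lambda$ and iterated commutators which contain $d$ brackets in total. This is a decreasing filtration, and by \cite[Proposition~1.1.2]{Kap} we have
\begin{align}\label{eq:fil}
\Fil^a\Lambda\cdot\Fil^b\Lambda\subset\Fil^{a+b}\Lambda,\qquad
[\Fil^a\Lambda,\Fil^b\Lambda]\subset\Fil^{a+b+1}\Lambda.
\end{align}
Put $\Lambda^{\le d}=\Lambda/\Fil^{d+1}\Lambda$, so that $\Lambda^{\le0}=\Lambda^{ab}$. Let $\nN$ be the category of \textit{NC nilpotent} algebras, that is, those with $\Fil^d\Lambda=0$ for some $d$. For $\Lambda\in\nN$, the ideal $\Fil^1\Lambda$ is nilpotent.

A \textit{central extension} is a surjection $\Lambda'\to\Lambda$ whose kernel $J$ is central and satisfies $J^2=0$. Such a $J$ is a $\Lambda^{ab}$-module. By (\ref{eq:fil}), each $\Lambda^{\le d+1}\to\Lambda^{\le d}$ is a central extension.

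\begin{lem}\label{lem:aut}
An endomorphism $\phi$ of $\Lambda\in\nN$ with $\phi^{ab}=\id$ is an automorphism.
\end{lem}
\begin{proof}
Apply $\phi$ to an expression with $d$ brackets. Each entry changes by an element of $\Fil^1\Lambda$, so by (\ref{eq:fil}) the expression changes by an element of $\Fil^{d+1}\Lambda$. Hence the linear map $\phi-\id$ is nilpotent.
\end{proof}

\subsection{NC schemes}\label{ss:NCsch}
An algebra $B$ defines an affine NC scheme
\begin{align*}
Y(B)=\Spf\bigl(\varprojlim B^{\le d}\bigr)=\bigl(\Spec B^{ab},\ \varprojlim\oO^{\le d}\bigr),
\end{align*}
which is an NC structure on $\Spec B^{ab}$. Here inverse limits carry the limit filtration. For $f\in B$, the sections of $\oO^{\le d}$ over $\{f^{ab}\ne0\}$ form the Ore localization of $B^{\le d}$ at $f$, which again satisfies $\Fil^{d+1}=0$ (cf.~\cite[Sections~2.1 and~2.2]{Kap}). This localization equals $(B_f)^{\le d}$, since both are universal for homomorphisms from $B$ to algebras with $\Fil^{d+1}=0$ which invert $f$. Therefore
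\begin{align}\label{eq:loc}
Y(B)|_{\{f^{ab}\neq0\}}=Y(B_f).
\end{align}

\subsection{Versal families and NC charts}
\begin{defi}
A $B$-sheaf $\eE$ is versal if the following conditions hold for every $\Lambda\in\nN$ and every homomorphism $g\colon B\to\Lambda$.
\begin{enumerate}
\item[(V1)] The $\Lambda$-sheaf $\eE_g$ is flat.
\item[(V2)] Let $\Lambda'\to\Lambda$ be a central extension in $\nN$, and $\fF'$ a flat $\Lambda'$-sheaf with $\Lambda\otimes_{\Lambda'}\fF'\cong\eE_g$. Then $g$ has a lift $g'\colon B\to\Lambda'$ with $\eE_{g'}\cong\fF'$.
\end{enumerate}
An NC chart on an affine open subset $U\subset M_\alpha$ consists of a finitely presented algebra $B$, an identification $B^{ab}=\oO(U)$, and a versal $B$-sheaf $\eE$ with $\eE^{ab}\cong E|_U$.
\end{defi}

Any lift of a unit along a central extension is a unit. So an NC chart $(B,\eE)$ restricts to an NC chart $(B_f,B_f\otimes_B\eE)$ on each principal open subset of $U$.

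\begin{lem}\label{lem:unique}
If $(B,\eE)$ and $(C,\gG)$ are NC charts on $U$, there is an isomorphism $Y(B)\cong Y(C)$ whose abelianization is $\id_U$.
\end{lem}
\begin{proof}
The sheaves $C^{\le d}\otimes_C\gG$ are flat by (V1). Start with the projection $u_0\colon B\to\oO(U)=C^{\le0}$. Applying (V2) repeatedly, we obtain compatible homomorphisms $u_d\colon B\to C^{\le d}$ with $\eE_{u_d}\cong C^{\le d}\otimes_C\gG$. Each $u_d$ factors through $B^{\le d}$. By symmetry there are also homomorphisms $C^{\le d}\to B^{\le d}$ lifting the identity of $\oO(U)$. Both composites are automorphisms by Lemma~\ref{lem:aut}. Thus the $u_d$ give compatible isomorphisms $B^{\le d}\cong C^{\le d}$.
\end{proof}

\subsection{NC charts and pro-representable hulls}
\begin{lem}\label{lem:hull}
If $(B,\eE)$ is an NC chart on $U$, the completed local ring of $Y(B)$ at any closed point $[F]\in U$ is isomorphic to $R_F^{\n}$.
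\end{lem}
\begin{proof}
Let $\mm\subset B$ be the ideal of $[F]$. As $B=\CC\oplus\mm$, an iterated commutator of $k\ge2$ elements lies in $\mm^k$, and so $\Fil^nB\subset\mm^n$. The same argument shows that $\nN^{\rm loc}\subset\nN$. Elements outside $\mm$ are already invertible modulo $\mm^n$, so the completed local ring is $\widehat{B}=\varprojlim B/\mm^n$.

Since $\Aut(F)=\CC^\ast$ and scalars act on every deformation, the class of $(\fF,\psi)$ in $\Def_F^{\n}(\Lambda)$ depends only on the isomorphism class of $\fF$. A flat $\Lambda$-sheaf with closed fibre $F$ is a finite iterated extension of copies of $F$, hence coherent. By (V1) we therefore have a natural map
\begin{align*}
\Hom(\widehat{B},\Lambda)\to\Def_F^{\n}(\Lambda),\qquad g\mapsto\eE_g.
\end{align*}
Every surjection in $\nN^{\rm loc}$ is a composite of surjections whose kernels are killed on both sides by the maximal ideal. These are central extensions, so the map is formally smooth by (V2). It is bijective for $\Lambda=\CC[t]/t^2$, because $B^{ab}=\oO(U)$ and $\eE^{ab}$ is the universal sheaf. Hence $\widehat{B}$ is a pro-representable hull.
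\end{proof}

\section{NC thickening of schemes of complexes}\label{sec:cpx}
In this section, we construct a versal family containing a given stable sheaf.

\subsection{Resolutions over non-commutative bases}
Call a complex of flat $\Lambda$-sheaves
\begin{align*}
L_\bullet=\bigl(L_2\stackrel{\partial_2}{\longrightarrow}L_1\stackrel{\partial_1}{\longrightarrow}L_0\bigr)
\end{align*}
a \textit{resolution} if it is exact at $L_1$ and $\Cok\partial_1$ is flat. Its \textit{syzygies} are
\begin{align*}
K_0=\Cok\partial_1,\qquad K_1=\Imm\partial_1,\qquad K_2=\Imm\partial_2.
\end{align*}
Each $K_i$ is a quotient of $L_i$, with kernel $K_{i+1}$ for $i=0,1$. It follows that the syzygies are flat, and that resolutions and their syzygies are compatible with any base change.

\begin{lem}\label{lem:flat}
Let $I\subset\Lambda$ be a nilpotent two-sided ideal. A complex $L_\bullet$ of flat $\Lambda$-sheaves is a resolution if its reduction modulo $I$ is a resolution over $\Lambda/I$.
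\end{lem}
\begin{proof}
We may pass to sections over an affine open subset of $X$. By assumption, $H_1(N\otimes_\Lambda L_\bullet)=0$ for every right $\Lambda$-module $N$ with $NI=0$. Since the $L_i$ are flat, this vanishing is preserved under extensions of modules. The finite filtration $\{NI^k\}$ then gives it for all $N$. Taking $N=\Lambda$ shows that $L_\bullet$ is exact. Consequently $\Tor_1^\Lambda(N,\Cok\partial_1)=H_1(N\otimes_\Lambda L_\bullet)=0$ for all $N$.
\end{proof}

\subsection{The universal complex}\label{ss:univ}
Fix a closed point $[F]\in M_\alpha$ and an affine open neighbourhood $W=\Spec A$. By Serre's theorems, we can choose successively, for $i=0,1,2$, surjections
\begin{align*}
A\otimes P_i\twoheadrightarrow E_i,\qquad P_i=\oO_X(-n_i)^{\oplus r_i},
\end{align*}
where $E_0=E|_W$ and $E_{i+1}$ is the kernel of the $i$-th surjection. We take $n_i$ so large that
\begin{align}\label{eq:van}
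H^1\bigl(X,E_i|_{X\times\{[F]\}}(n_i)\bigr)=0.
\end{align}
This gives a resolution $A\otimes P_\bullet$ with syzygies $E_0,E_1,E_2$.

Choose bases $\{e_a\}$ of $\Hom(P_1,P_0)$ and $\{e'_b\}$ of $\Hom(P_2,P_1)$. For any algebra $\Lambda$, a pair of morphisms of $\Lambda$-sheaves $\Lambda\otimes P_2\to\Lambda\otimes P_1\to\Lambda\otimes P_0$ has the form
\begin{align*}
\partial_1(\lambda\otimes p)=\sum_a\lambda x_a\otimes e_a(p),\qquad
\partial_2(\lambda\otimes p)=\sum_b\lambda y_b\otimes e'_b(p)
\end{align*}
for unique $x_a,y_b\in\Lambda$. It is a complex exactly when
\begin{align}\label{eq:rel}
\sum_{a,b}y_bx_a\otimes(e_a\circ e'_b)=0\quad\text{in }\Lambda\otimes\Hom(P_2,P_0).
\end{align}
Let $S$ be the quotient of the free algebra $\CC\langle x_a,y_b\rangle$ by the finitely many components of (\ref{eq:rel}). Homomorphisms $S\to\Lambda$ then correspond to complexes with terms $\Lambda\otimes P_i$, by base change of a universal complex $S\otimes P_\bullet$. In particular, our resolution of $E|_W$ defines a morphism
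\begin{align*}
\sigma\colon W\to\Spec S^{ab}.
\end{align*}
Put $z=\sigma([F])$. Below, $T$ denotes a localization $S_f$ such that $V=\Spec T^{ab}$ contains $z$. To \textit{shrink} $V$ means to replace it by a smaller neighbourhood of this form. We define the $T$-sheaf
\begin{align*}
\eE=\Cok(\partial_1\colon T\otimes P_1\to T\otimes P_0).
\end{align*}
The next lemma involves only commutative algebraic geometry.

\begin{lem}\label{lem:shrink}
For all sufficiently small $V$, the following hold.
\begin{enumerate}
\item The complex $T^{ab}\otimes P_\bullet$ is a resolution.
\item Its syzygies $\kK_i$ satisfy $H^1(X,N\otimes_{T^{ab}}\kK_i(n_i))=0$ for every $T^{ab}$-module $N$ and $i=0,1,2$.
\item There is a morphism $\pi\colon V\to W$ with $\eE^{ab}\cong T^{ab}\otimes_AE|_W$.
\end{enumerate}
\end{lem}
\begin{proof}
Each property persists when $V$ is shrunk.

(1) The fibre of the complex at $z$ is exact. By Lemma~\ref{lem:flat}, the restriction of $\eE^{ab}$ to each infinitesimal neighbourhood of $z$ is flat. By the local criterion of flatness and openness of the flat locus \cite[Theorems~22.3 and~24.3]{Ma}, the sheaf $\eE^{ab}$ is $V$-flat near $X\times\{z\}$. As $X$ is proper, we may assume that it is flat. Then $\Ker\partial_1$ commutes with base change, so the coherent sheaf $\Ker\partial_1/\Imm\partial_2$ restricts to zero on $X\times\{z\}$. It therefore vanishes after shrinking $V$.

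(2) There is a bounded complex $C^\bullet$ of finitely generated projective $T^{ab}$-modules such that $N\otimes_{T^{ab}}C^\bullet$ computes the cohomology of $N\otimes_{T^{ab}}\kK_i(n_i)$ for all $N$ (cf.~\cite[Section~5]{Mu}). By (\ref{eq:van}), its fibre at $z$ is exact in degree one. Hence $C^\bullet$ is split exact in degree one near $z$.

(3) The fibre of $\eE^{ab}$ at $z$ is $F$. In a flat family the Hilbert polynomial is locally constant and stability is open \cite[Proposition~2.3.1]{HL}. So after shrinking, $\eE^{ab}$ has a classifying morphism $\pi\colon V\to M_\alpha$, and it differs from the pull-back of $E$ by a line bundle on $V$. Shrink again so that this line bundle is trivial and $\pi(V)\subset W$.
\end{proof}

From now on, we assume that $V$ is as in Lemma~\ref{lem:shrink}.

\subsection{Versality}
\begin{prop}\label{prop:versal}
The $T$-sheaf $\eE$ is versal.
\end{prop}
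\begin{proof}
Let $g\colon T\to\Lambda$ with $\Lambda\in\nN$. The corresponding complex $\Lambda\otimes P_\bullet$ reduces modulo the nilpotent ideal $\Fil^1\Lambda$ to a base change of $T^{ab}\otimes P_\bullet$. It is thus a resolution by Lemmas~\ref{lem:flat} and~\ref{lem:shrink}~(1), which proves (V1). Its syzygies $K_i$ satisfy $K_0=\eE_g$ and $K_i^{ab}=\Lambda^{ab}\otimes_{T^{ab}}\kK_i$.

Let $\Lambda'\to\Lambda$ and $\fF'$ be as in (V2), and let $J$ be the kernel. We lift the surjections $\Lambda\otimes P_i\to K_i$ one at a time, starting from $K_0'=\fF'$. Suppose that $K_i'$ is a flat $\Lambda'$-sheaf whose reduction modulo $J$ is identified with $K_i$. As $J$ is a $\Lambda^{ab}$-module, we have an exact sequence
\begin{align*}
0\to J\otimes_{T^{ab}}\kK_i\to K_i'\to K_i\to0.
\end{align*}
The surjection $\Lambda\otimes P_i\to K_i$ is given by $r_i$ sections of $K_i(n_i)$. By Lemma~\ref{lem:shrink}~(2), they lift to sections of $K_i'(n_i)$. The resulting morphism $\Lambda'\otimes P_i\to K_i'$ is surjective because $J^2=0$. For $i=0,1$, let $K'_{i+1}$ be its kernel. Since $K_i'$ is flat, $K'_{i+1}$ is flat and reduces to $K_{i+1}\subset\Lambda\otimes P_i$, so we can continue.

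The composites $\Lambda'\otimes P_{i+1}\to K'_{i+1}\subset\Lambda'\otimes P_i$ form a complex which lifts $\Lambda\otimes P_\bullet$ and has cokernel $\fF'$. It corresponds to a homomorphism $S\to\Lambda'$. The image of $f$ is a unit, as it is one modulo $J$. So we obtain the required lift $g'\colon T\to\Lambda'$.
\end{proof}

\section{Quasi NC structures on moduli spaces of stable sheaves}\label{sec:main}
In this section, we cut $T$ down to an NC chart and deduce the main theorem. We keep the notation of Subsection~\ref{ss:univ}.

\subsection{Construction of the slice}
\begin{lem}\label{lem:slice}
After shrinking $V$, there are $t_1,\dots,t_r\in T$ such that
\begin{enumerate}
\item $dt_1^{ab},\dots,dt_r^{ab}$ is a basis of $\Omega_{T^{ab}/A}$;
\item $\pi$ maps $\Spec T^{ab}/(t_1^{ab},\dots,t_r^{ab})$ isomorphically onto an affine open neighbourhood $U$ of $[F]$.
\end{enumerate}
\end{lem}
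\begin{proof}
We first check that $\pi$ is smooth, using the infinitesimal criterion. Let $\Lambda'\to\Lambda$ be a square-zero extension of commutative algebras in $\nN^{\rm loc}$. Take $g\colon T^{ab}\to\Lambda$ and a lift $h\colon A\to\Lambda'$ of $g\circ\pi^\ast$. By Proposition~\ref{prop:versal}, there is a lift $g'$ of $g$ with $\eE_{g'}\cong(E|_W)_h$. The homomorphisms $g'\circ\pi^\ast$ and $h$ classify isomorphic families, so they are equal, as required.

Over $\sigma^{-1}(V)$, the pull-back of $\eE^{ab}$ by $\sigma$ is $E$. Hence $\pi\circ\sigma=\id$ there, and $\sigma$ is a local section of $\pi$ through $z$. The conormal sheaf of a section is identified by $d$ with the restriction of $\Omega_{V/W}$, which is locally free. So we can choose functions near $z$ which vanish on the section and whose differentials form a basis of $\Omega_{V/W}$ at $z$. By Nakayama's lemma, after shrinking $V$ they generate the ideal of the section and their differentials form a basis everywhere. Take for $t_1,\dots,t_r$ any lifts of these functions to $T$.
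\end{proof}

\begin{prop}\label{prop:chart}
Let $B$ be the quotient of $T$ by the two-sided ideal $(t_1,\dots,t_r)$. Then $(B,B\otimes_T\eE)$ is an NC chart on $U$.
\end{prop}
\begin{proof}
The algebra $B$ is finitely presented. By Lemmas~\ref{lem:slice}~(2) and~\ref{lem:shrink}~(3), we have $B^{ab}=\oO(U)$ and $(B\otimes_T\eE)^{ab}\cong E|_U$. Condition (V1) is inherited from $T$.

To prove (V2), let $g\colon T\to\Lambda$ be a homomorphism killing all $t_k$. Let $\Lambda'\to\Lambda$ be a central extension in $\nN$ with kernel $J$, and $\fF'$ a flat lift of $\eE_g$. Proposition~\ref{prop:versal} gives a lift $g'\colon T\to\Lambda'$ with $\eE_{g'}\cong\fF'$. The elements $g'(t_k)$ lie in $J$, which is a $T^{ab}$-module via $g$. By Lemma~\ref{lem:slice}~(1), there is an $A$-linear derivation
\begin{align*}
\delta\colon T^{ab}\to J,\qquad\delta(t_k^{ab})=-g'(t_k).
\end{align*}
We also regard $\delta$ as a map on $T$. Since $J$ is central and $J^2=0$, the map $g''=g'+\delta$ is an algebra homomorphism. It lifts $g$ and kills all $t_k$, so it factors through $B$. It remains to show that $\eE_{g''}\cong\eE_{g'}$.

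As $\delta$ is $A$-linear, we can define an $\oO_X$-linear map
\begin{align*}
\nabla\colon\eE\to\eE^{ab}\cong T^{ab}\otimes_AE|_W
\xrightarrow{\ \delta\otimes\id\ }J\otimes_AE|_W\cong J\otimes_T\eE.
\end{align*}
For $s\in T$ and a local section $e$ of $\eE$, it satisfies the Leibniz rule
\begin{align*}
\nabla(se)=g'(s)\nabla(e)+\delta(s)\otimes e.
\end{align*}
The homomorphisms $g'$ and $g''$ induce the same $T$-module structure on $J$. So $J\otimes_T\eE$ maps to both $\eE_{g'}$ and $\eE_{g''}$, and we may set
\begin{align}\label{eq:Phi}
\Phi\colon\eE_{g'}\to\eE_{g''},\qquad
\Phi(\lambda\otimes e)=\lambda\otimes e-\lambda\nabla(e).
\end{align}
This is well defined, because in $\eE_{g''}$ we have
\begin{align*}
\lambda\otimes se-\lambda\nabla(se)
&=\lambda\bigl(g''(s)-\delta(s)\bigr)\otimes e-\lambda g'(s)\nabla(e)\\
&=\lambda g'(s)\otimes e-\lambda g'(s)\nabla(e).
\end{align*}
The map $\Phi$ is a morphism of $\Lambda'$-sheaves. The same formula with $-\delta$ in place of $\delta$ defines a morphism $\eE_{g''}\to\eE_{g'}$, which is inverse to $\Phi$ since $J^2=0$.
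\end{proof}

\subsection{Proof of the main theorem}
\begin{thm}\label{thm:main}
There are an affine open cover $\{U_i\}$ of $M_\alpha$ and NC charts $(B_i,\eE_i)$ on $U_i$ such that the NC structures $U_i^{\n}=Y(B_i)$ satisfy (1) and (2) of Theorem~\ref{intro:main}.
\end{thm}
\begin{proof}
Let $H$ be an ample line bundle on $M_\alpha$. By Proposition~\ref{prop:chart}, every closed point has an affine neighbourhood $U$ with an NC chart. Passing to a principal open subset, we may assume that $H|_U$ is trivial. By ampleness, the point lies in a subset $\{s\ne0\}\subset U$, where $s$ is a global section of a positive power of $H$. This subset is principal in $U$, so it inherits an NC chart.

We thus obtain NC charts $(B_i,\eE_i)$ on a cover by affine open subsets $U_i=\{s_i\neq0\}$, with $s_i\in\Gamma(M_\alpha,H^{\otimes k_i})$. The intersection $U_{ij}$ is the principal open subset of $U_i$ defined by $s_j^{k_i}/s_i^{k_j}$, and likewise it is principal in $U_j$. Both charts therefore restrict to NC charts on $U_{ij}$. Now (\ref{eq:loc}) and Lemma~\ref{lem:unique} give the isomorphisms $\phi_{ij}$ in (1), and Lemma~\ref{lem:hull} gives (2).
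\end{proof}

\section{An example}\label{sec:ex}
In this section, we carry out the construction for lines in $X=\mathbb{P}^3$. Here $\alpha(m)=m+1$ and $M_\alpha$ is the Grassmannian $\mathrm{Gr}(2,4)$. The Koszul resolution
\begin{align*}
\oO_X(-2)\to\oO_X(-1)^{\oplus2}\to\oO_X
\end{align*}
of a line satisfies (\ref{eq:van}). A complex with these terms over $\Lambda$ consists of linear forms $l_1,l_2,k_1,k_2$ with coefficients in $\Lambda$ such that
\begin{align}\label{eq:kl}
k_1l_1+k_2l_2=0.
\end{align}
Let $u,v,w_1,w_2$ be homogeneous coordinates, and let $U\cong\mathbb{A}^4$ be the set of lines disjoint from $\{w_1=w_2=0\}$. As coordinates along the fibres of $\pi$ we can take the four coefficients of $u,v$ in $l_1,l_2$, together with the coefficient of $v$ in $k_1$. We define the slice by setting the last of these equal to $1$ and requiring
\begin{align*}
l_1=u+a_1w_1+a_2w_2,\qquad l_2=v+b_1w_1+b_2w_2.
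\end{align*}
The terms of (\ref{eq:kl}) which involve $u$ or $v$ force $(k_1,k_2)=(l_2,-l_1)$. The remaining terms say that $[l_1,l_2]=0$. Hence the NC chart on $U$ is given by
\begin{align*}
B=\frac{\CC\langle a_1,a_2,b_1,b_2\rangle}{\bigl([a_1,b_1],\ [a_2,b_2],\ [a_1,b_2]+[a_2,b_1]\bigr)}.
\end{align*}
This recovers the local model of Kawamata's non-commutative Grassmannian \cite[Section~3]{Kaw2}.

\end{document}
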